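# The equivariant Hodge-filtered Euler characteristic of moduli spaces of pointed hyperelliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorsky computed the $S_n$-equivariant Euler characteristic of the moduli space $\mathcal H_{g,n}$ of $n$-pointed hyperelliptic curves. We compute the $S_n$-equivariant Euler characteristic of every graded piece of the Hodge filtration on $H^*_c(\mathcal H_{g,n})$, for all $g\ge2$ and all $n$. We also give one equation that determines the weight zero Euler characteristic in all genera. Finally, we prove that the point count of $\mathcal H_{g,n}$ is never polynomial for $n\ge10$, which is sharp.

## 1. Introduction

For a variety or Deligne–Mumford stack $Z$, possibly with a coefficient system, put
$$E(Z)=\sum_{i,p,r}(-1)^i h^{p,r}(H^i_c(Z))\,u^pv^r,\qquad L=uv .$$
Using Frobenius characteristics in place of dimensions, define
$$\mathsf H_g(u,v)=\sum_{n\ge0}E^{S_n}(\mathcal H_{g,n}).$$
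This is a symmetric function in variables $t_1,t_2,\dots$. We write $p_k$ for the power sums and $s_\lambda$ for the Schur functions.

### Previous results

- Gorsky [Go] computed $\mathsf H_g(1,1)$ for all $g$.
- Bergström [B] found the equivariant point counts for all $g$ and $n\le7$. Together with [BHLR], this shows that $\#\mathcal H_{g,n}(\mathbb F_Q)$ is a polynomial in odd $Q$ for $n\le9$; see the introduction of [BCK].
- The full answer in genus two follows from work of Petersen [P].
- Bergström, Diaconu, Petersen and Westerland [BDPW] computed the stable cohomology as $g\to\infty$.
- Brandt, Chan and Kannan [BCK] expressed the weight zero part $\mathsf H_g(0,0)$ as a sum over trees and automorphisms of their double covers. They evaluated it by computer for $g\le7$.

To my knowledge, $(1,1)$ and $(0,0)$ are the only specializations of $\mathsf H_g$ previously determined for all $g$ and $n$. We determine $\mathsf H_g(y,1)$, the equivariant Hirzebruch genus. Its coefficient of $y^p$ is the equivariant Euler characteristic of $\operatorname{gr}_F^pH_c^*$.

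### Notation

Let $\Lambda_b$ be the space of symmetric functions of degree $b$. We work in
$$\prod_{a,b\ge0}\sigma^a\Lambda_b\otimes\mathbb Q[y^{\pm1}][[q]].$$
The Adams operation $\Psi_k$ raises every variable ($t_i,\sigma,q,y,u,v$) to the $k$th power. Put $\operatorname{Exp}\xi=\exp\sum_k\Psi_k\xi/k$, and let $\operatorname{Log}$ be its inverse. Powers with a nonconstant exponent are plethystic:
$$A^c=\operatorname{Exp}(c\operatorname{Log}A).$$
We write $G\circ\xi$ for the substitution $p_k\mapsto\Psi_k\xi$ in $G$, and $G^{\rm ev}$ for the part of $G$ of even degree in the $t_i$.

Call a term of $q^k\Lambda_b[y^{\pm1}]$ *$a$-low* if $2k\le ab$, and *$a$-high* otherwise. Let $[G]_{\le a}$ be the $a$-low part of $G$. Let $\langle G\rangle_a$ be the sum of the terms with $2k=ab$, evaluated at $q=1$. Set
$$w=\frac{1-yq}{1-q},\qquad \kappa=\frac yw,\qquad
K_a=\prod_i\Big(\frac1{1-t_i}\prod_{j=1}^{\lfloor a/2\rfloor}\frac{1-yq^jt_i}{1-q^jt_i}\Big).$$

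### New results

**Theorem A.** *Define $F_1=y/K_1$ and, for $a\ge2$,*
$$F_a=-K_a^{-1}\Big[\kappa K_a\operatorname{coef}_{\sigma^a}\big(1+F_1\sigma+\dots+F_{a-1}\sigma^{a-1}\big)^{1/\kappa}\Big]_{\le a}.$$
*Then for every $g\ge2$,*
$$\mathsf H_g(y,1)=\frac{(1+p_1)^{1+y}}{y^3-y}\cdot\Big(\big(\langle F_{2g+1}\rangle_{2g+1}+\operatorname{Exp}(p_1)\langle F_{2g+2}\rangle_{2g+2}\big)^{\rm ev}\circ\operatorname{Log}(1+p_1)\Big).$$

For fixed $g$, the recursion has $2g+1$ steps and treats all $n$ at once. At $y=1$ it collapses to Gorsky's formula (§5.1). The proof also gives the Hirzebruch genus of every symplectic local system on $\mathcal H_g$.

**Theorem B.** *There is a unique series $\xi=\xi_{00}+\xi_{10}+\xi_{01}\in\prod\sigma^a\Lambda_b$ without constant term, with $\xi_{ij}$ supported in bidegrees $(a,b)\equiv(i,j)\bmod 2$, such that*
$$\operatorname{Exp}(\xi_{00})\big(\operatorname{Exp}\xi_{10}+\operatorname{Exp}\xi_{01}-1\big)=\sigma+\operatorname{Exp}(p_1).$$
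*For every $g\ge 2$,*
$$\mathsf H_g(0,0)=-(1+p_1)\cdot\Big(\operatorname{coef}_{\sigma^{2g+2}}\big((\sigma+\operatorname{Exp}p_1)\,\xi\big)^{\rm ev}\circ\operatorname{Log}(1+p_1)\Big).$$

This replaces the graph enumeration of [BCK] by one equation for all genera.

**Theorem C.** *Let $g\ge2$ and $n\ge10$. Put $\ell=10$ if $n\le13$, and $\ell=2\lfloor n/2\rfloor$ otherwise. The coefficient of $u^0v^{\ell+1}$ in $E(\mathcal H_{g,n})$ is nonzero, with sign $(-1)^{n+1}$. Consequently $\#\mathcal H_{g,n}(\mathbb F_Q)$ is a polynomial in odd $Q$ if and only if $n\le9$.*

The "if" direction is the known result recalled above. The analogous classification for $\mathcal M_{g,n}$ is due to [CLPW] and [PW]. From them I take the idea of detecting non-polynomiality in a Hodge type $(0,r)$. The full two-variable polynomial $\mathsf H_g(u,v)$ is not determined here.

To prove Theorem A, we pass to rank one local systems in genus zero and express their Hodge filtration through logarithmic forms, as in [EV] and [Bu]. The main new step is an equivariant wall-crossing formula (Lemma 4), which turns the resulting Euler characteristics into a Wiener–Hopf factorization problem.

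## 2. Reduction to genus zero

### 2.1. Local systems on $\mathcal H_g$

Let $V$ be the local system $H^1$ of the universal curve, and put
$$\Theta_g=E(\mathcal H_g,\operatorname{Exp}(-Vp_1))=\sum_\lambda(-1)^{|\lambda|}E(\mathcal H_g,S^{\lambda'}V)\,s_\lambda .$$
By Getzler [Ge], the relative configuration spaces of the universal curve have generating series $(1+p_1)^{1-V+L}$. Therefore
$$\mathsf H_g=(1+p_1)^{1+L}\cdot\big(\Theta_g\circ\operatorname{Log}(1+p_1)\big).\tag{1}$$

Let $P_a$ be the variety of monic squarefree polynomials of degree $a$. For a finitely supported vector $d=(d_1,d_2,\dots)$, let $U_{a,d}$ parametrize $f\in P_a$ together with effective divisors $Z_i$ on $\mathbb A^1$ of degrees $d_i$ that avoid the roots of $f$. It carries the rank one local system $\mathcal K$ of square roots of $\prod_i\prod_{z\in Z_i}f(z)$. Put
$$W_a=\sum_dE(U_{a,d},\mathcal K)\,t^d.$$

**Lemma 1.** $(L^3-L)\,\Theta_g=\big(W_{2g+1}+\operatorname{Exp}(p_1)W_{2g+2}\big)^{\rm ev}$.

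*Proof.* On $\mathbb A^1\setminus\{f=0\}$, the local system of $\sqrt f$ has compactly supported cohomology only in degree one. Its class is $V$ if $\deg f=2g+1$. It is $V+1$ if $\deg f=2g+2$, the extra class coming from the two points at infinity. The fibres of $U_{a,d}\to P_a$ are products of symmetric powers of this punctured line. So the Künneth formula gives
$$W_{2g+1}=E(P_{2g+1},\operatorname{Exp}(-Vp_1)),\qquad \operatorname{Exp}(p_1)W_{2g+2}=E(P_{2g+2},\operatorname{Exp}(-Vp_1)).$$

The variety of squarefree binary forms of degree $2g+2$ is a torsor over $\mathcal H_g$ under the connected group $GL_2/\mu_{g+1}$ [AV]. This group has $E$-polynomial $(L-1)(L^3-L)$. The same variety is the disjoint union of $\mathbb G_m\times P_{2g+2}$ and $\mathbb G_m\times P_{2g+1}$. On each piece, $V$ is the exterior product of the Kummer system of order two with the system $V$ on $P_a$. Integrating $S^{\lambda'}V$ over $\mathbb G_m$ gives a factor $L-1$ for even $|\lambda|$, and zero for odd $|\lambda|$. ∎

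### 2.2. Labelled sets

Call a term of $\sigma^aq^k\Lambda_b[y^{\pm1}]$ *low* if $2k\le ab$, *high* if $2k>ab$, and *on the wall* if $2k=ab$. Write $[\ ]_\le$ and $[\ ]_=$ for the low part and the wall part. The series
$$X=\sigma+\operatorname{Exp}(p_1)-1$$
lies on the wall.

A *label* is a triple $(a,b,k)\in\mathbb N^3$ with $(a,b)\ne(0,0)$ and $2k\le ab$. Let $I$ be a finite set with labelled elements. For $S\subseteq I$, let $(a_S,b_S,k_S)$ be the sum of the labels in $S$, and put $\alpha_S=a_Sb_S/2$. Then $k_S\le\alpha_S$.

Let $\xi$ be a low series without constant term, with components $\xi_{(a,b,k)}$. For a virtual representation $R$ of the group $\operatorname{Aut}I$ of label-preserving permutations, put
$$R\star\xi=\frac1{|\operatorname{Aut}I|}\sum_{\tau\in \operatorname{Aut}I}\operatorname{tr}(\tau|R)\prod_{\text{cycles }c\text{ of }\tau}\Psi_{|c|}\,\xi_{\text{label}(c)} .$$
This is the plethysm of coloured species. We use its standard composition rule: a sum over set partitions of tensor products, with Koszul signs, corresponds to substitution of series. Sums $\sum_I$ run over isomorphism classes of labelled sets with $|I|\ge2$.

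### 2.3. Line bundles

Let $T_I=\overline{\mathcal M}_{0,I\cup\{\infty\}}$, with interior $M_I$ and cotangent line bundles $\psi_i,\psi_\infty$. Its boundary is $D=\sum D_S$, where $S\subsetneq I$ and $|S|\ge2$. For an integer-valued function $h$ on the nonempty subsets of $I$, put
$$\mathcal O(h)=\psi_\infty^{h(I)}\otimes\bigotimes_i\psi_i^{h(\{i\})}\otimes\mathcal O\Big(-\sum_Sh(S)D_S\Big).$$
We need three facts. The isomorphisms in them are canonical, hence compatible with permutations.

**(a)** If $h$ is additive, then $\mathcal O(h)$ is trivial. Indeed, the affine-invariant section $dz|_{z_i}\otimes d(1/z)|_\infty$ of $\psi_i\otimes\psi_\infty$ has divisor $\sum_{S\ni i}D_S$.

**(b)** For a partition $\pi$ of $I$ into at least two blocks, let $D_\pi$ be the intersection of the $D_S$ over its non-singleton blocks $S$. Then $D_\pi=T_{I/\pi}\times\prod_ST_S$. The bundle $\mathcal O(h)$ restricts to the exterior product of the bundles attached to the restrictions of $h$. This holds because the conormal bundle of $D_S$ is the product of the two cotangent lines at the node.

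**(c)** $T_I$ is Kapranov's iterated blow-up of $\mathbb P(\mathbb C^I/\mathbb C)$ along the diagonals, and $\psi_\infty$ is the pullback of $\mathcal O(1)$.

Suppose now that all labels lie on the wall. The $\operatorname{Aut}I$-invariant polynomial
$$G_I=\prod_{i\ne j}(z_j-z_i)^{a_ib_j}$$
has degree $2(\alpha_I-k_I)$. It vanishes to order $2(\alpha_S-k_S)$ on the diagonal of $S$. By (a) and (c), it trivializes $\mathcal O(2\alpha)$.

If $\alpha_I\in\mathbb Z$, then $\mathcal O(\alpha)$ is a line bundle on
$$T_I^\circ=T_I\setminus\bigcup_{\alpha_S\notin\mathbb Z}D_S .$$
The square roots of $G_I$ span an equivariant rank one local system $\mathcal L_I\subset\mathcal O(\alpha)$. Its monodromy around $D_S$ is $(-1)^{2\alpha_S}$.

**Lemma 2.** *With $E(M_I,\mathcal L_I)$ taken equivariantly,*
$$\sum_aW_a\sigma^a=1+LX+L(L-1)\sum_{I:\ \alpha_I\in\mathbb Z}E(M_I,\mathcal L_I)\star X .$$

*Proof.* A point of $U_{a,d}$ is a coloured configuration in $\mathbb A^1$. Each point of the configuration is either a root of $f$, with weight $\sigma$, or has a nonzero vector $e$ of multiplicities in the $Z_i$, with weight $t^e$. These weights sum to $X$. Give the two kinds of points the labels $(1,0,0)$ and $(0,|e|,0)$.

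Stratify by the multiset of colours. Each stratum is the quotient of $\operatorname{Conf}_I(\mathbb A^1)$ by the colour-preserving permutations, and $\mathcal K$ pulls back to the system of $\sqrt{G_I}$. Sets with $|I|\le1$ contribute $1+LX$.

For $|I|\ge2$, the map $\operatorname{Conf}_I(\mathbb A^1)\to M_I$ is a torsor under the affine group. If $\alpha_I\notin\mathbb Z$, the system has monodromy $-1$ along scaling orbits, so its cohomology vanishes. Otherwise it is the pullback of $\mathcal L_I$, and the fibre contributes $L(L-1)$. Taking invariants and summing over colourings gives $\star X$. ∎

## 3. The untwisted calculation

Define the virtual representation
$$\chi(I,h)=\sum_{p,j}(-1)^{p+j}y^p\,H^j\big(T_I,\Omega^p(\log D)\otimes\mathcal O(h)\big).$$
We use two functions $h$. Both have $h(\{i\})=k_i$ and $h(I)=m$. On the remaining subsets they are
$$h^0(S)=k_S,\qquad h^1(S)=\lfloor\alpha_S\rfloor+1.$$
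Put $B(I,m)=\chi(I,h^0)$ and $C(I,m)=\chi(I,h^1)$, and form the series
$$\mathbf B(\xi)=\xi+(1-y)\sum_I\sum_{m\ge k_I}q^{m-k_I}B(I,m)\star\xi,$$
$$\mathbf C(\xi)=(1-y)\sum_{I:\ \alpha_I\in\mathbb Z}q^{\alpha_I-k_I}C(I,\alpha_I)\star\xi .$$
The series $\mathbf C$ contains the Hodge numbers we want. The series $\mathbf B$ has a closed form.

**Lemma 3.** $1+w\,\mathbf B(\xi)=(1+y\xi)^{1/\kappa}$.

*Proof.* **Step 1: arrangements.** The description in this step is of the kind used in Dupont's Orlik–Solomon model [Du].

Let $\mathcal A$ be a central hyperplane arrangement in a vector space $U$. Let $(Y,D)$ be a $\mathbb G_m$-equivariant log resolution that is an isomorphism over the complement of $\mathcal A$. The groups $H^j(Y,\Omega^p(\log D))$ do not depend on $Y$. Indeed, a morphism $\varphi$ between two such resolutions satisfies $R\varphi_*\Omega^p(\log D')=\Omega^p(\log D)$ [MP, §31].

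Let $R(\mathcal A)$ be the algebra generated by the polynomial differential forms and the forms $d\log l_H$, where $l_H$ is an equation of $H\in\mathcal A$. We claim three things:

1. The groups with $j>0$ vanish.
2. $H^0(Y,\Omega^\bullet(\log D))=R(\mathcal A)$.
3. With $x$ recording form degree and $q$ recording $\mathbb G_m$-weight, $R(\mathcal A)$ has Hilbert series
$$\sum_{\text{flats }J}|\mu(J)|\,x^{\operatorname{codim}J}\Big(\frac{1+xq}{1-q}\Big)^{\dim J}.\tag{2}$$

These are clear for the empty arrangement. Otherwise choose $H\in\mathcal A$, with deletion $\mathcal A'$ and restriction $\mathcal A''$. Construct $Y$ by blowing up all flats of codimension at least two, in order of increasing dimension. These flats lie in $\bigcup\mathcal A'$. Hence $D=D'+\tilde H$, where $(Y,D')$ resolves $\mathcal A'$ and $(\tilde H,D'\cap\tilde H)$ resolves $\mathcal A''$. Apply induction to the residue sequence
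$$0\to\Omega^p_Y(\log D')\to\Omega^p_Y(\log D)\to\Omega^{p-1}_{\tilde H}(\log D'\cap\tilde H)\to0 .$$
Claim 1 follows at once. Claim 2 follows because $d\log l_H\wedge R(\mathcal A')$ surjects onto $R(\mathcal A'')$. Claim 3 follows from deletion–restriction for the characteristic polynomial.

Filter $R(\mathcal A)$ by the number of $d\log$ factors. The span of the products of $d\log$ forms is the Orlik–Solomon algebra $\bigoplus_JOS_J$, with $\dim OS_J=|\mu(J)|$. The space $OS_J$ is spanned by products $d\log l_1\wedge\dots\wedge d\log l_k$, where $l_1,\dots,l_k$ are independent equations of $J$. In the associated graded, such a product is killed by every $l_i$ and $dl_i$. This gives a canonical surjection
$$\bigoplus_JOS_J\otimes\Omega^\bullet(J)\longrightarrow\operatorname{gr}R(\mathcal A).$$
By (2), it is an isomorphism.

**Step 2: the braid arrangement.** The flats of the braid arrangement in $\mathbb C^n$ are the set partitions. The summand attached to a partition is the graded tensor product, over its blocks $S$, of
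$$H^{|S|-1}(\operatorname{Conf}_S\mathbb C)\otimes\Omega^\bullet(\mathbb C).$$
At $x=-y$, the character of $\Omega^\bullet(\mathbb C)$ is $w$. So the equivariant characters of the algebras $R(\mathcal A)$, summed over $n$, equal $\operatorname{Exp}(wG)$, where
$$\operatorname{Exp}G=\sum_{n,i}(-y)^i\operatorname{ch}H^i(\operatorname{Conf}_n\mathbb C)=(1+yp_1)^{1/y}.$$
The last equality is Poincaré dual to Getzler's formula $(1+p_1)^L$, since $H^i$ has type $(i,i)$. The sum is therefore $(1+yp_1)^{w/y}$.

**Step 3: a second computation.** For $n\ge2$, by (c), we may take $Y=\mathbb C\times\operatorname{Tot}(\psi_\infty^{-1}\to T_n)$. Its logarithmic cotangent bundle has a filtration with three graded pieces: the pullback of $\Omega^1_{T_n}(\log D)$, and trivial lines of weights $0$ and $1$. Pushing forward to $T_n$ shows that the character of $R(\mathcal A)$ is
$$w(1-y)\sum_{j\ge0}q^j\sum_p(-y)^p\chi\big(T_n,\Omega^p(\log D)\otimes\psi_\infty^j\big).$$
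For $n=0$ and $n=1$ the characters are $1$ and $w$. By (a), $\mathcal O(h^0)=\psi_\infty^{m-k_I}$. Substituting $\xi$ for $p_1$ proves the lemma. ∎

## 4. Wall-crossing

**Lemma 4.** *For every low series $\xi$ without constant term,*
$$[\mathbf B(\xi)-\xi]_==\mathbf C\big([\mathbf B(\xi)]_\le\big).$$

*Proof.* Fix $I$ and $m$. A *type* $\theta$ consists of a partition $\pi$ of $I$ into at least two blocks, together with an integer $m_S$ satisfying $k_S\le m_S\le\alpha_S$ for each non-singleton block $S$. Put $m_{\{i\}}=k_i$, and label $I/\pi$ by the triples $(a_S,b_S,m_S)$. We prove the equivariant identity
$$B(I,m)=\sum_\theta C(I/\pi,m)\otimes\bigotimes_{S\in\pi,\ |S|\ge2}(1-y)B(S,m_S),\tag{3}$$
where $\operatorname{Aut}I$ permutes the summands. The lemma follows from (3) with $m=\alpha_I$, by the composition rule.

Define $h^\theta$ to be $m_S$ on each block $S$, to be $h^0$ on proper subsets of blocks, and to be $h^1$ on all other subsets. Then $\mathcal O(h^\theta)\subseteq\mathcal O(h^0)$.

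Put $n_S=h^1(S)-h^0(S)\ge1$ for each boundary divisor $D_S$. Fix an integer $\Gamma$ larger than every $|I|+n_S$, and define
$$\operatorname{ht}\theta=\sum_{S\in\pi,\ |S|\ge2}\big(\Gamma^{|S|}-(m_S-k_S)\big).$$
The height drops if some $m_S$ increases. It also drops if a block is subdivided, whatever integers are attached to the new blocks. Consider the invariant filtration
$$\mathcal F_\nu=\sum_{\operatorname{ht}\theta\le\nu}\mathcal O(h^\theta)\subseteq\mathcal O(h^0).$$
We claim that it exhausts $\mathcal O(h^0)$, and that the inclusions induce isomorphisms
$$\bigoplus_{\operatorname{ht}\theta=\nu}\mathcal O(h^\theta)|_{D_\pi}\ \xrightarrow{\ \sim\ }\ \mathcal F_\nu/\mathcal F_{\nu-1}.\tag{4}$$

We check this in the completed local ring of a point, after trivializing $\mathcal O(h^0)$. The sets $S$ for which $D_S$ passes through the point are pairwise nested or disjoint. Their local equations $z_S$ are part of a coordinate system. For a monomial $\prod z_S^{e_S}$, call $S$ *deficient* if $e_S<n_S$. Assign to the monomial the type whose non-singleton blocks are the maximal deficient sets, with $m_S=k_S+e_S$. The following statements are immediate from the definitions.

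- Multiplication by $z_S$ lowers the height if $S$ is a block of the type. Otherwise it preserves the type.
- If the point lies on $D_\pi$, the monomials of type $\theta$ are exactly the generator of $\mathcal O(h^\theta)$ times the monomials in the $z_S$ with $S\notin\pi$.
- If the point does not lie on $D_\pi$, no monomial has type $\theta$. The generator of $\mathcal O(h^\theta)$ then has a type obtained by subdividing blocks of $\theta$, hence of smaller height.

Thus $\mathcal F_\nu$ is spanned, over power series in the remaining coordinates, by the monomials of height at most $\nu$. This proves exhaustion and (4).

By (b), $\mathcal O(h^\theta)|_{D_\pi}$ is the exterior product of the bundles defining $C(I/\pi,m)$ and the $B(S,m_S)$. The residue maps exhibit $\Omega^1_{T_I}(\log D)|_{D_\pi}$ as an extension of a sum of trivial lines, one for each non-singleton block, by the logarithmic cotangent bundle of $D_\pi$. Each trivial line contributes an exterior algebra, which is the factor $1-y$. Taking Euler characteristics in (4) and applying the Künneth formula gives (3). ∎

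## 5. Proof of Theorem A

**Proposition 5.** *Let $A$ be a low series with constant term $1$ such that $[A^{1/\kappa}]_\le=1+X$. Then*
$$[A]_=\big|_{q=1}=\sum_aW_a(y,1)\,\sigma^a .$$

*Proof.* Put $\xi=(A-1)/y$. By Lemma 3, $\mathbf B(\xi)=(A^{1/\kappa}-1)/w$. Multiplication by $q$ preserves high terms, and $qX$ is high. Since $w\equiv1\bmod q$, we get $[\mathbf B(\xi)]_\le=X$. Lemma 4 now gives $[\xi]_==X-\mathbf C(X)$. Hence
$$[A]_=\big|_{q=1}=1+yX+y(y-1)\sum_{I:\ \alpha_I\in\mathbb Z}C(I,\alpha_I)\star X .$$
By Lemma 2, it remains to show that $C(I,\alpha_I)=E(M_I,\mathcal L_I)(y,1)$ when all labels have the form $(1,0,0)$ or $(0,b,0)$.

We use the following standard theorem ([EV, §3], [T]). Let $\mathcal L$ be a rank one local system of finite order on the complement of a normal crossing divisor $D$ in a smooth projective variety $T$. Let $\overline{\mathcal L}$ be its logarithmic extension with residues in $(0,1]$. Then, functorially,
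$$\operatorname{gr}_F^pH_c^{p+j}(T\setminus D,\mathcal L)=H^j(T,\Omega^p(\log D)\otimes\overline{\mathcal L}).$$

Near a general point of $D_S$, a generator of $\mathcal O(h^1)$ is a unit times $z_S^{\lfloor\alpha_S\rfloor+1-\alpha_S}\sqrt{G_I}$. The exponent lies in $(0,1]$. So $\overline{\mathcal L}_I=\mathcal O(h^1)$, as required. ∎

We now check that
$$A=\operatorname{Exp}(yp_1)\Big(1+\sum_{a\ge1}F_a\sigma^a\Big)$$
satisfies the hypotheses of Proposition 5. The $a$-low series form a ring containing $K_a^{\pm1}$ and $\operatorname{Exp}(yp_1)$. So $A$ is low.

Write $A^{1/\kappa}=\sum Y_a\sigma^a$. Then $Y_0=\operatorname{Exp}(wp_1)\equiv\operatorname{Exp}(p_1)\bmod q$. For $a\ge1$, let $N_a$ be the coefficient of $\sigma^a$ in $(1+F_1\sigma+\dots+F_{a-1}\sigma^{a-1})^{1/\kappa}$. We have
$$Y_a=\operatorname{Exp}(wp_1)\Big(\frac{F_a}\kappa+N_a\Big)=\frac1\kappa\cdot\frac{\operatorname{Exp}(wp_1)}{K_a}\cdot\big(K_aF_a+\kappa K_aN_a\big).$$
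The middle factor equals
$$\operatorname{Exp}\Big(\frac{(1-y)\,q^{\lfloor a/2\rfloor+1}}{1-q}\,p_1\Big),$$
which is $1$ plus $a$-high terms.

For $a=1$ the last factor is $y$, so $Y_1$ is $1$ plus $1$-high terms. For $a\ge2$ the last factor is the $a$-high part of $\kappa K_aN_a$, by the definition of $F_a$. So $Y_a$ is $a$-high. This proves $[A^{1/\kappa}]_\le=1+X$.

The map $\langle\ \rangle_a$ is multiplicative on $a$-low series, and $\langle\operatorname{Exp}(yp_1)\rangle_a=1$ for $a\ge1$. Proposition 5 therefore gives
$$W_a(y,1)=\langle F_a\rangle_a .$$
Lemma 1 and (1) complete the proof of Theorem A. ∎

### 5.1. Recovering Gorsky's formula

At $y=1$ we have $\kappa=1$, so $A=Y=1+X$, where $Y=A^{1/\kappa}$. Differentiate the identity $A=Y\operatorname{Exp}\big(\frac{y-1}{1-yq}\operatorname{Log}Y\big)$ at $y=1$. Since $\partial_yY$ is high,
$$\partial_yA|_{y=1}=\Big[(1+X)\sum_{m\ge1}\frac{\Psi_m\log(1+X)}m\sum_{\zeta\text{ of order }m}\frac1{1-\zeta q}\Big]_\le .$$
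Taking the wall part replaces $1/(1-\zeta q)$ by $\zeta^{ab/2}$ in each bidegree $(a,b)$ with $ab$ even.

Put $\Delta_m=\prod_i(1-t_i^m)$ and $c_{m,N}=(-1)^{N/m-1}\varphi(m)/N$. Lemma 1 gives
$$\Theta_g(1,1)=\frac12\Big(\sum_{m\mid2g+2}c_{m,2g+2}\frac{\Delta_m^{(2g+2)/m}}{\Delta'_m}+2\sum_{m\mid2g+1}c_{m,2g+1}\frac{\Delta_m^{(2g+1)/m}}{\Delta_1}+\sum_{m\mid2g}c_{m,2g}(\Delta''_m)^{2g/m}\Big)^{\rm ev}.$$
Here $\Delta'_m=\Delta_1^2$ if $m\mid g+1$, and $\Delta'_m=\Delta_2$ otherwise. Also $\Delta''_m=\Delta_m$ for odd $m$, and $\Delta''_m=\Delta_{2m}/\Delta_m$ for even $m$.

Formula (1) replaces $\Delta_m$ by $(1+p_m)^{-1}$ and multiplies by $(1+p_1)^2$. The result is the sum of the nine families of terms listed in [Go, §4].

### 5.2. An example

Write $\Delta(t)=\prod_i(1-t_i)$ and $\omega=e^{2\pi i/3}$. Two steps of the recursion give
$$\frac{\langle F_3\rangle_3}{y(y-1)}=\Big\langle\frac{\Delta(yqt)}{\Delta(qt)}\Big(\frac{(y-2w)\Delta(t)^2}{6(1-q)}+\frac{y\Delta(t)\Delta(-t)}{2(1+q)}+\frac{(1+y+yq)\Delta(\omega t)\Delta(\omega^2t)}{3(1+q+q^2)}-\frac{(y-1)q^2\Delta(t)\Delta(qt)}{(1-q)(1-q^2)}\Big)\Big\rangle_3 .$$
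This is the genus one analogue of $\Theta_g(y,1)$. Its coefficient of $s_{(1^{10})}$ is $-2-y^{11}$. This agrees with the Eichler–Shimura formula $E(\mathcal M_{1,1},\operatorname{Sym}^{10}V)=-1-u^{11}-v^{11}$. So the recursion detects the cusp form of weight $12$.

## 6. Proof of Theorem B

The linear part of the left side of the equation is $\xi$, and neither side has terms of bidegree (odd, odd). So $\xi$ exists and is unique, by induction on $a+b$.

Use only labels on the wall, and put $q=1$. For $\alpha_I\in\mathbb Z$, let $o(I)$ and $\bar o(I)$ be the values at $u=v=0$ of the equivariant polynomials $E(M_I,\mathcal L_I)$ and $E(T_I^\circ,\mathcal L_I)$. Define
$$\mathbf O(\xi)=\sum_Io(I)\star\xi,\qquad\overline{\mathbf O}(\xi)=\xi+\sum_I\bar o(I)\star\xi .$$

As in Getzler's treatment of $\overline{\mathcal M}_{0,n}$ [Ge2], stratify $T^\circ_I$ according to the component that contains $\infty$. The strata are $M_{I/\pi}\times\prod_ST_S^\circ$, where every block $S$ has $\alpha_S\in\mathbb Z$. On such a stratum, $\mathcal L_I$ is the exterior product of the corresponding local systems. This follows from (b), because a trivialization of $\mathcal O(2\alpha)$ on the projective variety $D_\pi$ is unique up to a scalar. Hence
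$$\overline{\mathbf O}(\xi)=\xi+\mathbf O\big(\overline{\mathbf O}(\xi)\big).\tag{5}$$

Next we compute $\bar o(I)$. The group $H^i_c(T_I^\circ,\mathcal L_I)$ is the anti-invariant part of $H^i$ of a projective double cover of $T_I$ with quotient singularities. So it is pure of weight $i$, and only $H^0$ contributes to $\bar o(I)$. There are two cases.

- Suppose $I$ contains elements $i,j$ whose labels have parities $(1,0)$ and $(0,1)$. Then $\alpha_{\{i,j\}}\notin\mathbb Z$. So $\mathcal L_I$ is nontrivial and $\bar o(I)=0$.
- Otherwise all $\alpha_S$ are integers, and $\prod_{i<j}(z_j-z_i)^{(a_ib_j+a_jb_i)/2}$ is a global flat section. Two elements with the same label $(a,b)$ have the even exponent $ab$, so this section is invariant. Thus $\bar o(I)$ is the trivial representation.

It follows that
$$1+\overline{\mathbf O}(\xi)=\operatorname{Exp}(\xi_{00})\big(\operatorname{Exp}\xi_{10}+\operatorname{Exp}\xi_{01}-1\big).$$
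So the defining equation of $\xi$ says $\overline{\mathbf O}(\xi)=X$, and (5) gives $\xi=X-\mathbf O(X)$. By Lemma 2, this is the value of $(\sum W_a\sigma^a-1)/L$ at $u=v=0$. Divide Lemma 1 by $L$, put $u=v=0$, and apply (1). ∎

For $n=2,4,5$, Theorem B gives the numerical values $-1$, $g(1-g)$ and $5g(g-1)$. These agree with [BCK, Proposition C].

## 7. Proof of Theorem C

Let $\varepsilon_r$ denote the coefficient of $u^0v^r$. The *level* of a polynomial is the largest $|p-r|$ among its monomials $u^pv^r$. We use three standard facts.

1. The $E$-polynomial of a variety of dimension $\delta$ has level at most $\delta$. Multiplication by a nonzero polynomial in $L$ preserves the level.
2. If $Z$ is smooth and affine of dimension $\delta$, then $\operatorname{gr}_F^0H^i_c(Z)=0$ for $i\ne\delta$. For $i<\delta$ this is affine vanishing. For $i>\delta$ it holds because $\operatorname{gr}_F^0H^i_c(Z)=H^i(\bar Z,\mathcal O(-D))$ on a normal crossing compactification.
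3. (Katz [K].) Suppose two integer combinations of varieties over $\mathbb Z[1/N]$ have the same point counts over all finite fields of characteristic prime to $N$. Then they have the same $E$-polynomial.

Each quadratic character sum below is the point count of a double cover minus that of its base. By fact 3 it has a well-defined $E$-polynomial, and identities between such sums pass to $E$-polynomials with $Q$ replaced by $L$.

Put $c_{k,r}=-\varepsilon_rE(\mathcal H_g,V^{\otimes k})$. This vanishes for odd $k$, because of the hyperelliptic involution.

**Lemma 6.** *Let $k\ge2$ be even.*

*(i) $c_{k,r}\ge0$ for all $r$.*

*(ii) $c_{k,r}=0$ for $r>2k-2$.*

*(iii) If $k\ge10$, then $c_{k,k+1}\ge\binom{k+g-3}{g-1}\dim S_{k+2}(SL_2(\mathbb Z))$.*

*Proof.* Let $Q$ be prime to $2g+2$, and let $\eta$ be the quadratic character of $\mathbb F_Q$. For $x\in\mathbb P^1(\mathbb F_Q)^k$ and a nonzero binary form $f$ of even degree, put $\rho_x(f)=\prod_j\eta(f(x_j))$. This depends on $f$ only up to a scalar. All sums over forms below are taken modulo scalars. Möbius inversion gives
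$$\sum_x\sum_{\substack{f\text{ squarefree}\\ \deg f=2g+2}}\rho_x(f)=\sum_{i=0}^{g+1}\Sigma_i,\qquad\Sigma_i=\sum_x\ \sum_{\deg f=2g+2-2i}\ \sum_{\deg s=i}\mu(s)\rho_x(fs^2).$$
By the Künneth formula and the torsor in Lemma 1, the left side has $E$-polynomial $(L^3-L)E(\mathcal H_g,V^{\otimes k})$.

**(i)** In $\Sigma_i$, move $x_1$ to $\infty$, make $f$ and $s$ monic, and translate so that the roots of $fs^2$ sum to zero. This splits off a factor $Q(Q+1)$.

What remains is a sum over the variety $Z_i$ of such $(f,s,x_2,\dots,x_k)$ with $s$ squarefree and $(fs)(x_j)\ne0$ for all $j$. It is the complement of an ample divisor in $\mathbb A^{2g+1-i}\times(\mathbb P^1)^{k-1}$. So $Z_i$ is smooth and affine, of dimension congruent to $i$ modulo $2$.

Pellet's formula says $\mu(s)=(-1)^i\eta(\operatorname{disc}s)$. Hence
$$e_i:=\frac{E(\Sigma_i)}{L(L+1)}=(-1)^iE(Z_i,\mathcal K_i),$$
where $\mathcal K_i$ is the anti-invariant local system of an étale double cover of $Z_i$. Fact 2, applied to this cover, gives $\varepsilon_r(e_i)\ge0$. Since $\sum_ie_i=(L-1)E(\mathcal H_g,V^{\otimes k})$,
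$$c_{k,r}=\sum_i\varepsilon_r(e_i)\ge0.\tag{6}$$

**(ii)** Suppose $x$ has $\nu$ distinct entries. The Euler product for $\mathbb P^1$ minus $\nu$ points gives
$$\sum_{\deg s=i}\mu(s)\rho_x(s^2)=\beta_{i,\nu}(Q):=\operatorname{coef}_{\tau^i}(1-\tau)^{1-\nu}(1-Q\tau).$$
So $\Sigma_i$ is a $\mathbb Z[Q]$-linear combination of sums $\sum_x\sum_{\deg f=d}\rho_x(f)$ in which $x$ has a fixed coincidence pattern.

If $d\ge\nu-1$, evaluation of forms of degree $d$ at the $\nu$ points is surjective, so such a sum is a polynomial in $Q$. This interpolation argument goes back to [B]. If $d\le\nu-2$, the sum runs over a variety of dimension $d+\nu\le2k-2$. In both cases the level is at most $2k-2$.

**(iii)** Consider $\Sigma_{g-1}$, in which $f$ is a quartic. We work modulo polynomials of level at most $k$.

The loci with $\nu\le2$ have dimension at most $6$, so they are negligible. On loci with $\nu\ge3$, fixing three of the points splits off a factor $Q^3-Q$. If $\nu<k$, or if $f$ is not squarefree, the remaining variety has dimension at most $k$, so it is also negligible. Therefore
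$$E(\Sigma_{g-1})\equiv\beta_{g-1,k}(L)\;E\Big(\sum_x\sum_{f\text{ squarefree quartic}}\rho_x(f)\Big)=\beta_{g-1,k}(L)\,(L^3-L)\,E(\mathcal M_{1,1},V^{\otimes k}).$$
For the last equality, note that squarefree quartics modulo $PGL_2$ form $[\mathcal M_{0,4}/S_4]$. The Klein four-group acts on the genus one curves by translations, up to the elliptic involution. It thus acts trivially on $V^{\otimes k}$, and we may replace $S_4$ by $S_3$.

By Eichler–Shimura, $\varepsilon_{k+1}E(\mathcal M_{1,1},V^{\otimes k})=-\dim S_{k+2}(SL_2(\mathbb Z))$. Also $\beta_{g-1,k}(0)=\binom{k+g-3}{g-1}$. So $\varepsilon_{k+1}(e_{g-1})$ equals the stated bound. The other terms of (6) are nonnegative. ∎

*Proof of Theorem C.* The non-equivariant form of (1) is
$$E(\mathcal H_{g,n})=E\Big(\mathcal H_g,\ \prod_{j=0}^{n-1}(1+L-V-j)\Big).$$
Terms divisible by $L$ do not contribute to $\varepsilon_r$. Hence
$$\varepsilon_rE(\mathcal H_{g,n})=(-1)^{n+1}\sum_{k=1}^n\gamma_kc_{k,r},\qquad\text{where }\sum_k\gamma_kx^k=(x^3-x)\prod_{j=2}^{n-2}(x+j).\tag{7}$$

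We claim that $\gamma_k>0$ whenever $(n+1)/2<k\le n$. Write $\prod_{j=2}^{n-2}(x+j)=\sum b_ix^i$, so that $\gamma_k=b_{k-3}-b_{k-1}$. The ratio $b_i/b_0$ is the $i$th elementary symmetric function of $\frac12,\dots,\frac1{n-2}$. These numbers sum to at most $(n-3)/2$, so
$$(i+1)\,b_{i+1}\le\tfrac{n-3}2\,b_i .$$
In the stated range, $k-2>(n-3)/2$ and $b_{k-3}>0$. Therefore $b_{k-3}>b_{k-2}\ge b_{k-1}$, which proves the claim.

Take $r=\ell+1$. If $c_{k,r}\ne0$, then $k$ is even and $k\ge(r+2)/2$, by Lemma 6(ii). For $n\ge14$ we have $r\ge n$, so $k>(n+1)/2$. For $10\le n\le13$ we have $r=11$, so $k\ge8>(n+1)/2$. By Lemma 6(i), every summand in (7) is thus nonnegative.

The summand with $k=\ell$ is positive by Lemma 6(iii), because there are nonzero level one cusp forms of weight $12$ and of every even weight at least $16$. This proves the first assertion.

Finally, consider the variety of squarefree binary forms $f$ of degree $2g+2$ together with $n$ distinct ordered points on the curve $z^2=f$. Its point count is $|GL_2(\mathbb F_Q)|\cdot\#\mathcal H_{g,n}(\mathbb F_Q)$, and its $E$-polynomial is $E(GL_2)E(\mathcal H_{g,n})$. If the count were polynomial, fact 3 would make $E(\mathcal H_{g,n})$ a polynomial in $L$. For $n\ge10$ this contradicts the first assertion. ∎

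## References

[AV] A. Arsie, A. Vistoli, *Stacks of cyclic covers of projective spaces*, Compos. Math. 140 (2004).

[B] J. Bergström, *Equivariant counts of points of the moduli spaces of pointed hyperelliptic curves*, arXiv:math/0611813.

[BCK] M. Brandt, M. Chan, S. Kannan, *On the weight zero compactly supported cohomology of $\mathcal H_{g,n}$*, arXiv:2307.01819.

[BDPW] J. Bergström, A. Diaconu, D. Petersen, C. Westerland, *Hyperelliptic curves, the scanning map, and moments of families of quadratic L-functions*, arXiv:2302.07664.

[BHLR] J. Bergström, E. Howe, E. Lorenzo García, C. Ritzenthaler, *Lower bounds on the maximal number of rational points on curves over finite fields*, arXiv:2204.08551.

[Bu] N. Budur, *Hodge spectrum of hyperplane arrangements*, arXiv:0809.3443.

[CLPW] S. Canning, H. Larson, S. Payne, T. Willwacher, *Moduli spaces of curves with polynomial point counts*, arXiv:2410.19913.

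[Du] C. Dupont, *The Orlik–Solomon model for hypersurface arrangements*, Ann. Inst. Fourier 65 (2015).

[EV] H. Esnault, E. Viehweg, *Lectures on Vanishing Theorems*, Birkhäuser, 1992.

[Ge] E. Getzler, *Resolving mixed Hodge modules on configuration spaces*, Duke Math. J. 96 (1999).

[Ge2] E. Getzler, *Operads and moduli spaces of genus 0 Riemann surfaces*, in *The Moduli Space of Curves*, Birkhäuser, 1995.

[Go] E. Gorsky, *On the $S_n$-equivariant Euler characteristic of moduli spaces of hyperelliptic curves*, arXiv:0804.2948.

[K] N. Katz, appendix to T. Hausel, F. Rodriguez-Villegas, *Mixed Hodge polynomials of character varieties*, Invent. Math. 174 (2008).

[MP] M. Mustață, M. Popa, *Hodge ideals*, Mem. Amer. Math. Soc. 262 (2019).

[P] D. Petersen, *Cohomology of local systems on the moduli of principally polarized abelian surfaces*, Pacific J. Math. 275 (2015).

[PW] S. Payne, T. Willwacher, *Polynomial point counts for moduli spaces of curves with marked points*, arXiv:2609.06264.

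[T] K. Timmerscheidt, *Mixed Hodge theory for unitary local systems*, J. Reine Angew. Math. 379 (1987).
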